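# Sandpile model on scale free networks with preferential sand distribution: exact exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two state sandpile in which a toppling node passes one grain to a neighbour of highest degree and one to a neighbour of lowest degree is analysed rigorously on random networks with degree distribution $P_k\sim k^{-\alpha}$. Simulations had indicated a new universality class for $2<\alpha<4$, with continuously varying exponents. It is proved that for every $\alpha>2$ the avalanche distribution has a large network limit with $\tau_s=\tau_a=3/2$, $\gamma_{sa}=1$ and the mean-field scaling function. The reported exponents are therefore not asymptotic. An $\alpha$ dependent exponent does occur in another observable. For $2<\alpha<3$, the tail of the largest toppled degree decays as a power of $\ln k$, and this power is determined.

## I. Introduction

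In a scale free network (SFN) the fraction of nodes of degree $k$ has a power law tail [1],
$$P_k\sim k^{-\alpha}.\tag{1}$$
For $2<\alpha\le3$ the degree has finite mean and infinite variance, and hubs can change the critical behaviour of a process running on the network.

For the Bak–Tang–Wiesenfeld (BTW) sandpile [2], Goh et al. [3] obtained the avalanche size exponent $\tau_s=\alpha/(\alpha-1)$ when $2<\alpha<3$. With a uniform threshold they found the mean-field (MF) value $3/2$. Their calculation, like its recent extension to dissipative dynamics [4], approximates the avalanche by a branching process with independent heights. The MF exponent has been derived exactly for the BTW model on the Bethe lattice [5], on high-dimensional graphs of bounded degree [6] and on Galton–Watson trees [7]. The lower bound in [7] assumes an exponential moment of the degrees. These results rest on the uniform law on recurrent configurations, which is not available for stochastic rules [8]. For such a rule, an exact sampling method and the density on the complete graph were obtained in [9].

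Bhaumik and Santra [10] introduced the preferential sandpile model (PSM) and simulated it on up to $N=2^{20}$ nodes, mainly with dissipation rate $N^{-1/2}$. They reported MF scaling for $\alpha\ge4$ and a new universality class for $\alpha<4$. At $\alpha=2.25$ their size and area exponents are $\tau_s=1.296(7)$ and $\tau_a=1.407(6)$, and the exponent relating size to area is $\gamma_{sa}=1.39(1)$.

In this paper the exponents of the PSM are determined exactly for all $\alpha>2$, starting from the finite network and the dissipation rates of [10]. The steady state is first solved on trees. The preferential rule is then shown to create one-way edges, at which the avalanche regenerates exactly. No moment of the degrees beyond the first is needed.

## II. The model

Let $(P_k)_{k\ge2}$ be a degree law with finite mean $\langle k\rangle$ and $P_2,P_3,P_4>0$, and put $q_k=kP_k/\langle k\rangle$. The network $\mathcal G_N$ is uniform among simple graphs with prescribed degrees $d_1,\dots,d_N\ge2$. The empirical degree law is assumed to converge to $P_k$, and its mean to $\langle k\rangle$. By the law of large numbers, this covers the degrees used in [10] for every $\alpha>2$. They are independent samples from
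$$P_k=(2/k)^{\alpha-1}-(2/(k+1))^{\alpha-1},\tag{2}$$
with a cutoff tending to infinity.

A node with height $h\ge2$ topples and aims one grain at each of two *targets*. One target is uniform among its neighbours of highest degree, and the other is uniform among those of lowest degree. If all neighbours have the same degree, two distinct ones are chosen uniformly. The choices are renewed at each toppling, and each grain is dissipated independently with probability $\epsilon_N$.

A grain is added at a uniform node $o$ in the steady state. The size $s$ is the number of topplings, and the area $a$ is the number of distinct toppled nodes. Probabilities are averaged over the network.

The exponents are defined in [10] by the finite size scaling (FSS) form
$$P(x)=x^{-\tau_x}f_x(x/N^{D_x}),\qquad x\in\{s,a\}.\tag{3}$$
Here $D_x>0$ and $0<f_x(0+)<\infty$, so $\tau_x$ is the exponent of the limiting distribution as $N\to\infty$.

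**Theorem 1.** *Let $\epsilon_N\to\epsilon\in[0,1)$ and $N\epsilon_N\to\infty$. The law of the avalanche converges to a limit $\mathbb P_\epsilon$. There are constants $C_s,C_a\in(0,\infty)$ such that*
$$\mathbb P_0(s>n)\sim C_sn^{-1/2},\qquad \mathbb P_0(a>n)\sim C_an^{-1/2}.\tag{4}$$
*Under $\mathbb P_0(\,\cdot\mid a>n)$, the ratio $s/a$ tends in probability to $(C_s/C_a)^2$ as $n\to\infty$. Moreover, for $y>0$,*
$$\lim_{\epsilon\to0}\epsilon^{-1}\,\mathbb P_\epsilon(s>y\epsilon^{-2})=\frac{C_s}{2}\int_y^\infty z^{-3/2}e^{-\pi C_s^2z}\,dz.\tag{5}$$

The choices $\epsilon_N=N^{-0.4},N^{-0.5},N^{-0.6}$ of [10] all lead to $\mathbb P_0$.

**Theorem 2.** *Take the degree law (2) with $2<\alpha<3$, and let $K$ be the largest degree of a toppled node. Then*
$$\mathbb P_0(K>k)=(\ln k)^{-\beta+o(1)},\qquad \beta=\frac{\ln(2-\bar r)}{2\,|\ln(\alpha-2)|},\tag{6}$$
*where $\bar r\in[1/2,1)$ is the mean return probability defined in Sec. VI B.*

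## III. Steady state

A *system* is a finite set $W$ of nodes of the network or of a tree. It keeps the toppling rules of the ambient graph, and grains leaving it are lost.

Let $p(v,w)$ be half the probability that a toppling of $v$ delivers a grain to $w$. The *walk* is the killed Markov chain with kernel $p$. Its mean number of visits to $y$ from $x$ before leaving $W$ is $g_W(x,y)$. This is finite on the network because $\epsilon_N>0$, and on a tree because every toppling has a target farther from the root.

Give each node an independent stack of toppling instructions. For fixed stacks, the result of stabilization does not depend on the order of topplings, and extra grains can only increase the number of topplings [11]. Let $\mathcal A_x$ be the Markov kernel that adds a grain at $x$ and stabilizes. These kernels commute. The first lemma is standard [11].

**Lemma 1.** *A system has a unique stationary law $\mu_W$, and $\mu_W\mathcal A_x=\mu_W$ for every $x$. An addition at $x$ in this state topples $v$ on average $g_W(x,v)/2$ times and sends on average $g_W(x,v)p(v,w)$ grains from $v$ to $w$.*

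*Proof.* The configuration $h\equiv1$ is accessible from every stable state, which gives uniqueness. By commutativity $\mu_W\mathcal A_x$ is also stationary. The mean heights are therefore unchanged by an addition, so the mean toppling numbers $u$ satisfy $2u=\delta_x+2up$. ∎

Let $D\subset W$ receive grains only from $D\cup\{v\}$, where $v\notin D$. Topple $v$ only when $D$ is stable. One toppling of $v$, followed by the stabilization of $D$, is a *wave*. The next lemma is a stochastic counterpart of the wave representation of the BTW model [12].

**Lemma 2.** *Add a grain at $x\in W\setminus D$ in the steady state. Let $\eta_i$ be the configuration of $D$ just before the $i$th wave. Then*
$$E\sum_{\text{waves }i}\delta_{\eta_i}=\tfrac12\,g_W(x,v)\,\mu_D.\tag{7}$$

*Proof.* Call the left side $\pi$. Add $t$ grains at $x$ in succession, producing $n(t)$ waves, so that $E\sum_{i\le n(t)}\delta_{\eta_i}=t\pi$.

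Run a second copy with the same stacks, in which a grain is first added at $y\in D$. Its states $\eta_i'$ are the stabilizations of $\eta_i+\delta_y$ in $D$. It has $n'(t)\ge n(t)$ waves, and $E[n'(t)-n(t)]=g_W(y,v)/2$. By Lemma 1, $E\sum_{i\le n'(t)}\delta_{\eta_i'}=t\pi+O(1)$.

Neither $\eta_i$ nor the event $\{i\le n(t)\}$ depends on the instructions of $D$ left unused after $i-1$ waves. Hence $E\sum_{i\le n(t)}\delta_{\eta_i'}=t\pi\mathcal A_y$, where $\mathcal A_y$ acts in $D$. Letting $t\to\infty$ gives $\pi\mathcal A_y=\pi$. Thus $\pi$ is a multiple of $\mu_D$, and Lemma 1 gives its mass. ∎

The fact that the two targets are distinct has a strong consequence on trees.

**Lemma 3.** *Add one grain to any stable configuration of a finite subtree $W$. At most one grain leaves along any given edge out of $W$. Moreover, if a node $v$ is toppled only when all other nodes are stable, then a toppling after which fewer than two grains come back to $v$ is its last.*

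*Proof.* Use induction on $|W|$. Each component of $W\setminus v$ passes at most one grain to $v$ for each grain it receives. So $v$ never holds more than two grains, and it is stable once a grain has failed to come back. This proves the second assertion. For the first, take $v$ to be the endpoint of the given edge in $W$. A toppling uses that edge at most once, and a toppling that uses it is the last. ∎

In a rooted tree, the *branch* $T_v$ consists of $v$ and its descendants. Suppose that it is finite, and add a grain at $v$ in its steady state. Let $x_v\in\{0,1\}$ be the number of grains passed to the parent, and let $\nu_v$ be the joint law of $x_v$ and the final configuration. By Lemma 1, the mean of $x_v$ is the *return probability* $r_v$ that the walk from $v$ reaches the parent.

The laws $\nu_v$ obey a closed recursion. Sample $(x_c,\eta_c)\sim\nu_c$ independently for the children $c$ of $v$, and write $\eta=(\eta_c)$. A child outside the system has $x_c=0$. Independently, sample one toppling instruction of $v$. Let $b$ indicate that it delivers a grain to the parent. Let $m=2-\sum x_c$, where the sum is over the children that receive a grain. Then the law of $(x_v,h_v,\eta)$ is
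$$\nu_v=\frac1{Em}\Big\{P\big[m\ge1,\ (b,2-m,\eta)\in\cdot\,\big]+P\big[m=2,\ (0,1,\eta)\in\cdot\,\big]\Big\}.\tag{8}$$

To prove (8), note that an avalanche with a toppling has exactly one wave with $m\ge1$, namely its last. By Lemma 2, these avalanches contribute $g_{T_v}(v,v)/2$ times the first term in braces. The remaining additions find $h_v=0$ and change it to $1$. By invariance, the law of their initial state equals the law of the final states with $h_v=0$, and such states come from waves with $m=2$. This gives the second term, with the same prefactor. Normalization gives $g_{T_v}(v,v)/2=1/Em$.

Iterating (8) expresses the law of the heights down to any depth as a continuous function of the return probabilities one level deeper.

## IV. Avalanche evolution

Let $T$ be the random tree whose root $o$ has degree law $P_k$ and whose other nodes have independent degrees with law $q_k$. The *type* of $T_v$ is the pair formed by the degree of $v$ and the degree of its parent. The root $o$ has a type with no parent. Given its type, a branch is independent of the rest of the tree.

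The expectation $\mathbb E_\theta$ averages over a branch of type $\theta$ and over the dynamics. A branch is *truncated* by keeping only the nodes down to some depth $R$, with unchanged rules.

Call a node a *gate* if it has type $(3,3)$ and its two children have degrees 2 and 4. Its targets are always its children, so it never sends a grain to its parent. The *block* of a branch is the set of nodes whose path from the root meets no gate, the root itself not being counted as a gate.

Gates are easy to reach from anywhere. Let $\mathcal C_0$ be the set of all types, $\mathcal C_1$ the types $(2,k)$, $\mathcal C_2=\{(3,2)\}$ and $\mathcal C_3=\{(3,3)\}$. Put $\kappa=\min(q_2/2,\,q_3,\,2q_2q_3,\,2q_2q_4)$.

**Property (G).** *If the root has type in $\mathcal C_i$ with $i\le2$, then with probability at least $\kappa$ a given toppling aims a grain at a child with type in $\mathcal C_{i+1}$. A root with type in $\mathcal C_3$ is a gate with probability at least $\kappa$.*

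Indeed, any root has a child of degree 2 with probability at least $q_2$. Such a child is then a target with probability at least $1/2$. The only child of a root in $\mathcal C_1$ is always a target, and has degree 3 with probability $q_3$. A root in $\mathcal C_2$ has children of degrees 2 and 3 with probability $2q_2q_3$, and the latter is then always a target. The last assertion follows from the definition of a gate.

Let $\rho(v)$ be the probability that the walk from the root reaches $v$ without first passing through a gate. Given the type of $v$, it is independent of $T_v$. Put $\kappa_0=\kappa^4/8$.

**Lemma 4.** *For every type, truncation and $\epsilon$, the mean return probability is at most $1-\kappa_0$. The number of distinct nodes visited up to the first gate has a uniform exponential tail, and $\mathbb E_\theta\sum_v\rho(v)\le4/\kappa_0$.*

*Proof.* Truncation and dissipation only kill the walk earlier, so they may be ignored. When the walk first enters a node, nothing below that node has been examined. By (G), its next three steps descend to a gate with conditional probability at least $\kappa_0$. Apply this at the root and at every fourth new node. ∎

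Let $1/g_v^*$ be the probability that the walk from $v$ aims its first move at a child and never returns to $v$. Then $g_v^*$ depends only on $T_v$ and its type, and it bounds the diagonal Green function at $v$.

For an addition at the root of a stationary branch, let $S$ be the number of topplings in the block and $A$ the number of distinct nodes toppled there. Let $Z$ be the number of grains passed from the block to gates. Clearly $A\le S$ and $Z\le2S$. The key estimate is proved in Sec. VII.

**Lemma 5.** *For every $n$, the moments $\mathbb E_\theta(g^*)^n$ and $\mathbb E_\theta S^n$ are bounded uniformly in the type, the truncation depth and $\epsilon$.*

The truncation can now be removed. The return probabilities increase to their values on the infinite tree, where $Em\ge2/g^*>0$. By (8), the steady states converge on finite sets. By Lemma 5, $(S,A,Z)$ converges with all its moments to a finite limit. The same argument shows that this limit, with its moments, is continuous as $\epsilon\downarrow0$.

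Lemmas 4 and 5 also give $\mathbb E_\theta\sum_v\rho(v)g_v^*<\infty$. Thus, almost surely for every branch,
$$\sum_{v\text{ in the block, depth}\,\ge R}g(\text{root},v)\to0\qquad(R\to\infty).\tag{9}$$
If the root is $o$ or a gate, no grain is passed to a parent. The mean outflow from the block is one grain, so
$$\mathbb EZ=1-2\epsilon\,\mathbb ES.\tag{10}$$

A block evolves without any influence from the gate branches below it. Their stationary laws are preserved by any input, so the steady state is the product of the laws of the block and of these branches. Given the block, the gate branches are independent and identically distributed. By Lemma 3, each receives at most one grain in an avalanche.

The avalanche on $T$ is therefore *exactly* a Galton–Watson process of blocks. Each individual contributes $S$ to the size and $A$ to the area, and has $Z$ children. All individuals except the first have the law belonging to a gate.

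Since $g^*<\infty$, all return probabilities are below one. By (8), a gate is then empty with positive probability, so $\mathbb P(Z=0)>0$. Together with (10), this shows that the avalanche is finite. Its law is $\mathbb P_\epsilon$.

## V. Limit of large networks

### A. The network and the walk

Let $J(t)$ be the sum of the $t$ largest degrees. Convergence of the mean degree implies that $J(t_N)=o(N)$ whenever $t_N=o(N)$. In particular $d_{\max}=o(N)$.

Let $H$ be a set of $o(N)$ edges, and let $d'_u$ be the degree of $u$ outside $H$. For $uv\notin H$,
$$P(uv\in\mathcal G_N\mid H\subset\mathcal G_N)\le(1+o(1))\,\frac{d_u'd_v'}{N\langle k\rangle}.\tag{11}$$
This follows from the switching method [13]. Replace $uv$ and an oriented edge $yz\notin H$ by $uy$ and $vz$. At least $\sum_i d_i-2|H|-2J(d_{\max}+1)$ choices of $yz$ give a simple graph. Each resulting graph arises in at most $d_u'd_v'$ ways.

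By (11), a uniformly chosen unexplored neighbour of $u$ is a given node $w$ with probability at most $(1+o(1))d_w/(N\langle k\rangle)$. These bounds sum to $1+o(1)$, so the neighbour is asymptotically a new node with degree law $q_k$. Hence $\mathcal G_N$ and $T$ can be coupled so that each ball $B_R$ about $o$ is the same in both for large $N$.

We claim that, along a subsequence of any given subsequence, almost surely
$$g_{\mathcal G_N\setminus U}(x,y)\to g_{T\setminus U}(x,y)\tag{12}$$
for all finite $U\subset T$ and all $x,y\in T\setminus U$.

Fix a ball $B_j$ containing $x$ and $y$. By Lemma 4, the walk on $T$ is killed or passes infinitely many gates. So, with probability tending to one as $R\to\infty$, it is killed or enters a gate outside $B_j$ before leaving $B_R$.

On $\mathcal G_N$, reveal $B_{R+2}$ and then reveal the edges of each node when the walk first visits it. After entering such a gate, the walk can return to $B_j$ only if a newly revealed edge leads from a visited node to $B_{R+2}$. Choose $t_N=o(N)$ with $\epsilon_Nt_N\to\infty$. The walk survives $t_N$ steps with probability $o(1)$. By (11), such an edge is found within $t_N$ steps with probability $O(J(t_N)/N)=o(1)$.

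Let $\delta$ be the largest probability, over starting points in $B_j$, of leaving $B_R$ and then returning to $B_j$. We have shown that $\delta\to0$ in probability as $N\to\infty$ and then $R\to\infty$. Along a subsequence this holds almost surely for every $j$. The mean number of visits to $y$ after leaving $B_R$ is at most $\delta\,g_{B_R}(y,y)/(1-\delta)$, and removing $U$ only lowers it. This proves (12).

### B. The steady state

Fix $T$ and such a subsequence. For a finite subtree $U$ containing $o$, let $\partial U$ be the set of children of its nodes that lie outside $U$. Put $\partial\emptyset=\{o\}$.

Start $W=\mathcal G_N\setminus U$ in its steady state, add one grain at each $c\in\partial U$, and stabilize. Let $x_c$ be the number of grains passed from $c$ to its parent. Let $Q_U$ be the joint law of these numbers and the final configuration. The grains may be added in any order, and each meets the steady state.

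*Step 1: different branches do not interact.* By Lemma 1 and (12), with probability $1-o(1)$ the grain added at $c$ causes no arrival at another node of $\partial U$. Each $x_c$ is thus produced by its own grain.

*Step 2: $x_c$ is asymptotically Bernoulli with mean $r_c$.* Its mean tends to $r_c$ by (12). Let $Y$ be the part of the block of $T_c$ down to depth $R$. By Lemma 3, $x_c-1$ is at most the number of grains entering $Y$ from $W\setminus Y$. By (12), the mean of this number tends to its value on $T$. There such grains can come only from block nodes at depth $R+1$. Hence (9) gives $E(x_c-1)_+\to0$.

*Step 3: the recursion holds asymptotically.* Let $v\in\partial U$. Up to $o(1)$ in total variation, $Q_U$ is obtained from $Q_{U\cup v}$ by applying (8) at $v$, with $Em$ given its value on $T$.

To see this, add the grain at $v$ first, and use Lemma 2 with $D=W\setminus v$. Call a wave exceptional if a child returns more grains than it received from $v$. By Steps 1 and 2, a wave started from $\mu_D$ is exceptional with probability $o(1)$. The mean number of waves is bounded, so the avalanche contains no exceptional wave with probability $1-o(1)$.

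The derivation of (8) now bounds the law of $(x_v,h_v,\eta)$ from above, up to $o(1)$, by $g_W(v,v)/2$ times the measure in braces. By (12) and Step 2, this bound has total mass $1+o(1)$. It is therefore an equality up to $o(1)$.

Children that receive no grain in the wave can be given their grain beforehand, by invariance. The grains at $\partial U\setminus v$ are added afterwards, and by Step 1 they act as they would in $W\setminus v$. These additions together produce $Q_{U\cup v}$, as claimed.

*Step 4: the $x_c$ are asymptotically independent.* We show by induction on $n$, for all $U$, that
$$Q_U(x_{c_1}=\dots=x_{c_n}=0)\to\prod_{i=1}^n(1-r_{c_i}).$$
Put $v=c_1$. Let $\mathcal F$ be the event concerning the other nodes and $\phi$ the limit of its probability. In (8), the total weight of $x_v=0$ is $m-b$. This counts the dissipated grains and the receiving children with $x_c=0$. Step 3 therefore gives
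$$Q_U(x_v=0,\mathcal F)=g_{T_v}(v,v)\Big[\epsilon\phi+\sum_cp(v,c)\,Q_{U\cup v}(x_c=0,\mathcal F)\Big]+o(1).\tag{13}$$
The numbers $(1-r_v)\phi$ satisfy the same equation without error. At a gate the difference between the two solutions tends to zero, since there $x=r=0$.

Iterate (13) down to the gates or to depth $R$. The coefficient of a block node $y$ at depth $R$ is the mean number of steps of the walk from the parent of $y$ to $y$. This is at most $g_{T_v}(v,y)$. By (9), the limiting difference at $v$ is zero.

Finally, apply Step 3 successively at all nodes of a ball and Step 4 on its boundary. The law of the heights in the ball converges to that on $T$. Each finite avalanche is determined by the heights and instructions in a finite ball, and the avalanche on $T$ is finite. The avalanche law therefore converges to $\mathbb P_\epsilon$. The limit does not depend on the subsequence, so the first assertion of Theorem 1 follows.

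## VI. Characterization of PSM on SFN

### A. Size and area

In this subsection $\mathbb E$ refers to a gate branch. At $\epsilon=0$, put $\bar S=\mathbb ES$, $\bar A=\mathbb EA$ and $\sigma^2=\mathbb EZ(Z-1)$. All three are finite by Lemma 5. They are positive because $\mathbb EZ=1$ and $\mathbb P(Z=0)>0$.

Let $X$ be $\lambda s$, $\lambda a$ or $i\lambda(s-a\bar S/\bar A)$, with $\lambda>0$. Let $X_0$ be the same combination of $S$ and $A$, and put $w=1-\mathbb Ee^{-X}$. The branching property gives $1-w=\mathbb E[e^{-X_0}(1-w)^Z]$. Expanding with (10) and Lemma 5,
$$\tfrac12\mathbb E[Z(Z-1)]\,w^2+2\epsilon\,(\mathbb ES)\,w=\mathbb EX_0+O(|w|^3+\lambda|w|+\lambda^2).\tag{14}$$
The corresponding quantity for the avalanche from $o$ is $w(1+O(\epsilon))+O(\lambda+|w|^2)$, so it has the same asymptotics below.

Take $\epsilon=0$. Then $w\to0$ as $\lambda\to0$, because the avalanche is finite. For $X=\lambda s$, Eq. (14) gives $w\sim\sqrt{2\bar S\lambda}/\sigma$, and similarly for the area. Karamata's Tauberian theorem [14] yields (4), with
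$$C_s=\sqrt{\frac{2\bar S}{\pi\sigma^2}},\qquad C_a=\sqrt{\frac{2\bar A}{\pi\sigma^2}}.\tag{15}$$

For the third choice of $X$ we have $\mathbb EX_0=0$, so $w=O(\lambda)$. The truncation inequality for characteristic functions gives $\mathbb P_0(|s-a\bar S/\bar A|>\delta n)=O(1/n)$ for each $\delta>0$. This is negligible compared with $\mathbb P_0(a>n)$, which proves the assertion about $s/a$.

Now take $X=\lambda s$ with $\lambda=u\epsilon^2$, and let $\epsilon\to0$. The inequality $(1-w)^Z\ge1-wZ+w^2\mathbf 1_{Z\ge2}$ gives $w^2\,\mathbb P(Z\ge2)\le\lambda\,\mathbb ES$, so $w=O(\epsilon)$. With $B=\pi C_s^2$, Eq. (14) then gives
$$\frac w\epsilon\to\sqrt B\,\big(\sqrt{B+u}-\sqrt B\big)=\frac{C_s}2\int_0^\infty(1-e^{-uz})\,z^{-3/2}e^{-Bz}\,dz.$$
After division by $u$, this is convergence of the Laplace transforms of the monotone functions of $y$ in (5). The continuity theorem [14] proves (5) and completes the proof of Theorem 1. ∎

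### B. The largest toppled degree

Let $\epsilon=0$ and $\gamma=1/(\alpha-2)>1$. For a branch whose root has degree 2, the degree of the parent has no effect on the rules. Let $\bar r$ be the mean return probability of such a branch. The first step gives $\bar r\ge1/2$, and Lemma 4 gives $\bar r<1$.

The mechanism behind Theorem 2 is the doubly exponential growth of degrees along greedy paths, known from navigation on SFNs [15]. Fix a small $\delta>0$. Call a node of degree $d$ *regular* if:

- the highest degree of its children lies in $[d^{\gamma-\delta},d^{\gamma+\delta}]$;
- it has children of degree 2, and the average $r'$ of their return probabilities is within $\delta$ of $\bar r$.

Since $\sum_{j>x}q_j\asymp x^{-1/\gamma}$, the first condition fails with probability $O(d^{-\delta/\gamma})$. The second fails with exponentially small probability.

Suppose that the parent of a regular node has degree between 3 and $d$. Then the parent is never a target. The walk eventually moves on to a highest child with probability $\frac{1/2}{1-r'/2}=1/(2-r')$.

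Let $\Pi$ be the probability that the walk from a gate reaches a degree above $k$ before the next gate. We claim that $\Pi=(\ln k)^{-2\beta+o(1)}$.

*Lower bound.* With positive probability the walk steps to the child of degree 4 and then to a node of degree above a large constant. From there let it climb through highest children. Each branch entered is unexamined, and the probabilities of irregularity along the climb have a small sum. A degree above $k$ is reached after at most $\ln\ln k/\ln(\gamma-\delta)$ moves, each of probability at least $1/(2-\bar r+\delta)$.

*Upper bound.* Put $\Delta=(\ln k)^M$. By Lemma 4, outside an event of probability $O(\Delta^{-\delta/\gamma})$, the nodes visited before the next gate have two properties. Those of degree at least $\Delta$ are regular, and the others have no child of degree above $\Delta^{\gamma+\delta}$. For large $M$ the exceptional event is negligible.

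Otherwise, a degree above $k$ can be reached only by a climb through highest children that starts from a degree in $[\Delta,\Delta^{\gamma+\delta}]$. This takes at least $(1-o(1))\ln\ln k/\ln(\gamma+\delta)$ moves. Each move after the first is irreversible and has probability at most $1/(2-\bar r-\delta)$. The mean number of starting nodes is bounded by Lemma 4.

Letting $\delta\to0$ proves the claim. The upper bound also holds for the walk from $o$.

Call a block *marked* if a node of degree above $k$ topples in it, and let $\psi$ be the probability of this. Let $F$ be the set of nodes of degree above $k$ that have no such ancestor. The exponential tail in Lemma 4 gives $\mathbb E\sum_{v\in F}\rho(v)=\Pi^{1+o(1)}$. By Lemmas 1 and 5 and Hölder's inequality, for every $n$,
$$\psi\le C\,\mathbb E\sum_{v\in F}\rho(v),\qquad \tfrac12\Pi\le\mathbb E[S;\text{marked}]\le C_n\psi^{1-1/n}.$$
Thus $\psi=\Pi^{1+o(1)}$.

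If $w$ is the probability that the avalanche from a gate contains a marked block, then
$$\mathbb E[(1-w)^Z;\text{marked}]=\mathbb E(1-w)^Z-1+w\asymp w^2.$$
The left side lies between $\psi-w\sqrt{\psi\,\mathbb EZ^2}$ and $\psi$, so $w\asymp\sqrt\psi$. For the avalanche from $o$, the probability of $K>k$ is at least a constant times $w$. It is at most $w$ plus the probability that the first block is marked, which is at most $(\ln k)^{-2\beta+o(1)}$. This proves Theorem 2. ∎

### C. Comparison with the simulations

By Theorem 1, the FSS form (3) can hold only with $\tau_s=\tau_a=3/2$. Lemma 1 gives $\langle s\rangle=1/(2\epsilon_N)$. For $\epsilon_N=N^{-1/2}$, the moment relation $D_s(2-\tau_s)=1/2$ used in [10] would then force $D_s=1$. Equation (5) establishes the corresponding cutoff $s\sim\epsilon^{-2}$ when $N\to\infty$ is taken first. The validity of (3) for $s$ growing as a power of $N$ is not proved here.

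Theorem 2 suggests why convergence is slow for $\alpha<3$, although this interpretation is heuristic. At $\alpha=2.25$, the bound $\bar r\ge1/2$ gives $\beta<0.15$. Avalanches of moderate size should therefore already reach the few nodes near the degree cutoff. These nodes can then be toppled repeatedly, which would increase the apparent value of $\gamma_{sa}$.

## VII. Correlation in toppling waves

It remains to prove Lemma 5. The proof uses only Lemmas 1–4 and property (G). All branches in this section are truncated.

Start the branches of the children of the root in independent steady states, and topple the root repeatedly regardless of its height. Call a wave *lossy* if a grain aimed at a child fails to come back. Let $L$ be the index of the first lossy wave.

**Lemma 6.** *There is $\vartheta<1$ such that $\mathbb P_\theta(L>j)\le\vartheta^j$ for all $j$, uniformly in the type, the truncation depth and $\epsilon$.*

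*Proof.* For a fixed branch, let $f(j)$ be the probability that $j$ successive grains added at its root in the steady state are all returned to the parent.

If a lossy wave returns a grain to the parent, it leaves the root empty, and the next added grain is not returned. So $j$ consecutive returns require the $j-2$ waves following the first return to be free of loss. Apply Lemma 2 to the wave that makes the first return. The branches are stationary after it, whatever its instruction, and the mean number of such waves is at most one. Hence
$$f(j)\le P(L>j-2),\qquad j\ge3.\tag{16}$$

Let $j_c$ be the number of grains aimed at the child $c$ in the first $j$ waves. The targets are distinct, so $\sum_cj_c\ge j$. Independence of the branches gives
$$P(L>j)\le E\prod_cf_c(j_c).\tag{17}$$
Here $f_c(0)=1$, and a child removed by the truncation has $f_c(j)=0$ for $j\ge1$.

Put $\delta_0=0$, $\delta_4=1$, and
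$$\delta_i=\frac{\kappa_0}2\Big(\frac\kappa2\Big)^{3-i}\quad(i=1,2,3),\qquad \vartheta^2=1-\frac{\kappa_0}2\Big(\frac\kappa2\Big)^3.$$
For $0\le i\le3$, both $1-\kappa_0$ and $1-\kappa\delta_{i+1}$ are at most $(1-\delta_i)\vartheta^2$. We prove by induction on the depth that
$$\mathbb E_\theta f(j)\le(1-\delta_i)\vartheta^j\qquad(\theta\in\mathcal C_i,\ j\ge1).$$

For $j\le2$ this follows from Lemma 4. Next, condition on the degrees of the children and the instructions at the root. By (17) and the induction hypothesis, the conditional probability of $L>j$ is at most $\vartheta^j$. It gains a factor $1-\delta_{i+1}$ if the first wave aims at a child in $\mathcal C_{i+1}$.

Thus (G) and (16) give $\mathbb E_\theta f(j)\le(1-\kappa\delta_{i+1})\vartheta^{j-2}$ for $j\ge3$ and $i\le2$. The same bound holds for $i=3$, because a gate returns nothing. This completes the induction, and the lemma follows from (17). ∎

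*Proof of Lemma 5.* Each wave is lossy with probability at most $2/g^*$. Therefore $g^*\ge4j$ implies $P(L>j)\ge1/2$, and
$$\mathbb P_\theta(g^*\ge4j)\le2\vartheta^j.$$
This bounds all moments of $g^*$. By Lemmas 1 and 4, $\mathbb E_\theta S\le\frac12\mathbb E_\theta\sum_v\rho(v)g_v^*$ is bounded as well.

Fix $n\ge3$. Let $V_R$ be the supremum of $\mathbb E_\theta S^n$ over all types and all depths up to $R$, with $V_{-1}=0$. The quantity $S^n$ counts ordered $n$-tuples of topplings in the block. As in the tree-graph method of percolation [16], classify these tuples by the last common ancestor $v$ of their nodes.

All topplings of a tuple belong to waves of $v$. Suppose that they span $j$ consecutive waves. By Lemma 3, the first $j-1$ of these waves are not lossy. Apply Lemma 2 at the first one, with $D$ the set of descendants of $v$. For a fixed tree this gives
$$ES^n\le\frac12\sum_v\rho(v)\,g_v^*\sum_{j\ge1}E_v[\Xi_j;\,L\ge j].\tag{18}$$
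Here $E_v$ refers to repeated toppling of $v$. The variable $\Xi_j$ counts the $n$-tuples of block topplings in the first $j$ waves that do not all lie in the branch of one child.

These waves consist of at most $3j$ pieces. Each piece is either a single toppling of $v$ or the avalanche caused by one grain in the block of a child. So $\Xi_j$ is a sum of at most $(3j)^n$ products of $n$ piece sizes, and no product has all its factors in one child's branch.

Condition on the degrees of the children and the instructions at $v$. Different branches are then independent, and each piece starts from a steady state. Put $V=1+V_{R-1}$ and $q=n/(n-1)$. Interpolation between the first and $n$th moments shows that a product of $i$ pieces from one branch, with $1\le i\le n-1$, has $q$th moment at most $CV^{(iq-1)/(n-1)}$.

Each product in $\Xi_j$ involves at least two branches or contains a toppling of $v$. In either case its $q$th moment is at most $CV^{(nq-2)/(n-1)}$. Hence
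$$\|\Xi_j\|_q\le Cj^nV^\chi,\qquad \chi=1+\frac1{n-1}-\frac2n<1.$$

Hölder's inequality with exponents $2n,q,2n$ and Lemma 6 now give
$$\mathbb E_\theta[g^*\,\Xi_j;\,L\ge j]\le Cj^n\,\vartheta^{(j-1)/(2n)}\,V^\chi.$$
Average (18), using Lemma 4 and the independence of $\rho(v)$ from $T_v$ given its type. The result is
$$V_R\le C(1+V_{R-1})^\chi.$$
Since $\chi<1$, the sequence $V_R$ is bounded. All constants are independent of $\epsilon$. ∎

## VIII. Conclusion

The large network limit of the PSM has been determined for every $\alpha>2$. It has $\tau_s=\tau_a=3/2$, size asymptotically proportional to area, and the MF scaling function (5). The amplitudes (15) depend on the degree distribution, but the exponents do not. The preferential rule therefore does not produce the new size and area exponents inferred from simulations. Its effect appears in the degrees that an avalanche reaches, which for $2<\alpha<3$ have the logarithmic tail (6).

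Two questions remain open here. One is the behaviour at the cutoff in the joint limit $\epsilon_N=N^{-1/2}$. The other is the variant mentioned in [10] in which both grains may go to the same neighbour, for which Lemma 3 fails.
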